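\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\sph{\mathbb{S}^{d}}
\def\HH{{\mathrm H}}
\def\fp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\vp{\varphi}
\def\va{\varepsilon}
\def\ld{\lambda}
\def\Exp{\operatorname{Exp}}
\def\dist{\operatorname{dist}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[]{POSITIVE DEFINITE FUNCTIONS ON NONCOMPACT SYMMETRIC SPACES AND THEIR TANGENT SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
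In this paper, we compare the invariant positive definite functions on a symmetric space $M$ of noncompact type with those on its tangent space $\RR^d$. Each irreducible factor of $M$ is assumed to be of rank one, complex or split, which covers all hyperbolic spaces, the real and complex positive definite matrices, and the Siegel half-spaces. We prove that a nonzero invariant positive definite function on $\RR^d$, divided by the Jacobian of the exponential map, is strictly positive definite on $M$. Conversely, a square integrable invariant positive definite function on $M$ is positive definite on $\RR^d$ with no correction at all. In contrast with the sphere, there is no restriction on the parity of $d$. In higher rank the proof rests on the Shimura correspondence for the nonlinear double cover of a split group. A sharp P\'olya type criterion follows, and for $d=2$ we show that the power of the Jacobian cannot be lowered.
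\end{abstract}
\maketitle

\section{Introduction}

A kernel $k$ on a set $\Omega$ is called positive definite if
$$\sum_{i,j=1}^N \overline{c_i}\,c_j\,k(x_i,x_j)\ge 0$$
for all distinct $x_1,\dots,x_N\in\Omega$ and all nonzero $(c_1,\dots,c_N)\in\CC^N$. It is strictly positive definite if the inequality is always strict. Such kernels are the covariance functions of spatial statistics and the basis functions of kernel interpolation. On $\RR^d$, Bochner's theorem has produced a large supply of them. A standard example is the truncated power
\begin{equation}\label{trunc}
(\theta-|X|)_+^\delta,\qquad \theta>0,\ \delta>0,
\end{equation}
which is positive definite exactly when $\delta\ge\frac{d+1}2$ (see \cite{Askey}, \cite{Gol}). On a curved symmetric space the criteria of Schoenberg \cite{S2} and Godement \cite{God} play the same role, but they are difficult to check. One therefore wants to know whether positive definiteness passes between the curved space and the Euclidean space of the same dimension.

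For spheres the answer depends on parity. If $d$ is odd, an isotropic positive definite function on $\RR^d$ with support in $[0,\pi]$ stays positive definite on $\sph$. This is due to Gneiting \cite{Gn} for $d=3$; for general odd $d$ see Nie and Ma \cite{NM}, Lu and Ma \cite{LM}, Feng and Ge \cite{FG}, and Lu \cite{Lu}. The paper \cite{Lu} also proves, in every dimension, the conjecture of Beatson, zu Castell and Xu \cite{BzX} on the function \eqref{trunc}. If $d$ is even, the general transfer fails, as was recently shown by Ge \cite{Ge} and by Huang and Zhang \cite{HZ}. On noncompact symmetric spaces, positive definite kernels have been obtained from spectral integrals \cite{ASTB} and from explicit evaluations of the spherical transform \cite{DMOS}. We show that on these spaces there is a transfer principle which holds in all dimensions and extends to higher rank.

Let $M=G/K$ be a $d$-dimensional Riemannian symmetric space of noncompact type, with $G$ connected, semisimple and of finite center. Let $o=eK$, let $\fp\cong\RR^d$ be the tangent space at $o$, and put $\Exp X=\exp(X)o$. A continuous $K$-invariant function $f$ on $\fp$ defines two kernels: the kernel $f(Y-X)$ on $\fp$, and the $G$-invariant kernel $k_f$ on $M$ given by
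$$k_f(zo,\,z\Exp X)=f(X),\qquad z\in G,\ X\in\fp .$$
We write $f\in\cP(\fp)$ if the first kernel is positive definite, and $f\in\cP(M)$ if the second one is. When $f$ is isotropic, the two kernels are the same function of the Euclidean and of the geodesic distance. Let $J$ be the Jacobian of $\Exp$. On the hyperbolic space $\HH^d$, for instance, $J=(\sinh t/t)^{d-1}$ with $t=|X|$.

We call $M$ \emph{admissible} if each of its irreducible factors is of one of the following kinds:
\begin{enumerate}[\rm (a)]
\item a space of rank one, that is, a real, complex, quaternionic or octonionic hyperbolic space;
\item the space of a complex simple group, such as $SL_n(\CC)/SU(n)$;
\item the space of a split real simple group, such as $SL_n(\RR)/SO(n)$ or $Sp_{2n}(\RR)/U(n)$.
\end{enumerate}
Our first main result is the following.

\begin{thm}\label{thmA}
Let $M$ be admissible. If $g\in\cP(\fp)$, then $g/J\in\cP(M)$. Moreover, $g/J$ is strictly positive definite on $M$ unless $g=0$.
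\end{thm}

In the opposite direction no correcting factor is needed. Let $\vp_\ld$ be the spherical functions of $M$, regarded as functions on $\fp$. We call $f\in\cP(M)$ \emph{tempered} if it is a positive mixture of the $\vp_\ld$ with $\ld$ real. This holds whenever $f$ is square integrable on $M$, and in particular whenever $f$ has compact support.

\begin{thm}\label{thmB}
Let $M$ be admissible. Then every tempered $f\in\cP(M)$ belongs to $\cP(\fp)$. Equivalently,
\begin{equation}\label{main}
\int_\fp \vp_\ld(X)\,e^{-i\langle \xi,X\rangle}\,dX\ge0\qquad\text{for all real $\ld$ and all $\xi\in\fp$.}
\end{equation}
If all factors of $M$ are of kind {\rm (a)} or {\rm (b)}, then $\cP(M)\subset\cP(\fp)$ without any further condition.
\end{thm}

We add some comments on these statements.

\begin{rem}
A function in $\cP(M)$ is clearly positive definite on a maximal flat, whose dimension is the rank of $M$. In rank one this says that Jacobi functions have nonnegative cosine transforms; compare \cite{FK}. The content of Theorem \ref{thmB} is that the rank can be replaced by the full dimension $d$.
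\end{rem}

\begin{rem}
Case (b) is a short consequence of the classical formula \eqref{complex} below. By restriction from the complexification of $G$, that formula also yields Theorem \ref{thmA} for those $g$ which extend to invariant positive definite functions in dimension $\dim G$. For $\HH^d$ this asks for dimension $d(d+1)/2$ in place of $d$. To our knowledge, the theorems themselves are new for real groups.
\end{rem}

\begin{rem}
The idea of halving the variable repeatedly until the space becomes flat comes from the work on spheres \cite{Xu}, \cite{NM}, \cite{FG}. The identity used there, \cite[Lemma 2.3]{FG}, requires $d$ to be odd. We replace it by a Barnes integral in rank one, and by a tensor product of two representations of the nonlinear double cover of $G$ in the split case. For the latter we rely on a formula of Oda and Shimeno \cite{OS} and on the unitarity of the theta representation \cite{ABPTV}, \cite{LS}.
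\end{rem}

\begin{rem}
Two questions are left open. We do not treat the remaining irreducible spaces of higher rank, such as $SL_3(\mathbb H)/Sp(3)$. We also do not know whether temperedness can be dropped in Theorem \ref{thmB} for all split factors.
\end{rem}

The first application is a noncompact counterpart of the conjecture in \cite{BzX}, with the sharp exponent.

\begin{cor}\label{corP}
Let $M$ be admissible and $\delta>0$. The function $(\theta-|X|)_+^\delta/J(X)$ is strictly positive definite on $M$ for every $\theta>0$ if and only if $\delta\ge\frac{d+1}2$.
\end{cor}

The second one relates the affine invariant and the log-Euclidean geometries of matrices.

\begin{cor}\label{corM}
Let $g$ be a continuous function on the real symmetric $n\times n$ matrices, invariant under orthogonal conjugation. For positive definite matrices $A,B$, let $L=\log(A^{-1/2}BA^{-1/2})$ have eigenvalues $l_1,\dots,l_n$. If the kernel $g(\log B-\log A)$ is positive definite, then so is
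$$g(L)\prod_{i<j}\frac{(l_i-l_j)/2}{\sinh((l_i-l_j)/2)}.$$
If $g$ has compact support and the kernel $g(L)$ is positive definite, then so is $g(\log B-\log A)$.
\end{cor}

The third one applies in particular to closed hyperbolic manifolds, of even as well as odd dimension.

\begin{cor}\label{corN}
Let $N$ be a complete $d$-dimensional manifold of curvature $-1$ and injectivity radius at least $r>0$. Let $g$ be continuous on $[0,\infty)$, supported in $[0,r]$, and isotropic positive definite on $\RR^d$. Then $g(t)(t/\sinh t)^{d-1}$, with $t=\dist(x,y)$, is positive definite on $N$.
\end{cor}

Finally, the factor $1/J$ is already the best power of $J$ on the hyperbolic plane.

\begin{thm}\label{thmC}
Let $M=\HH^2$. If $s\ge1$, then $J^{-s}g\in\cP(M)$ for all $g\in\cP(\fp)$. If $s<1$, there are functions $g\in\cP(\fp)$ of arbitrarily small support with $J^{-s}g\notin\cP(M)$.
\end{thm}

The rest of the paper is arranged as follows. Section 2 recalls the spherical transform and proves two lemmas. Theorems \ref{thmA} and \ref{thmB} are proved in Section 3 in three steps, the last of which has three cases. The corollaries are derived in Section 4, and Theorem \ref{thmC} is proved in Section 5. Appendix A states the results from representation theory that we quote.

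\section{Preliminaries and Lemmas}

Fix a maximal abelian subspace $\fa\subset\fp$. Let $\Sigma$ be the restricted root system, with positive roots $\Sigma^+$, multiplicities $m_\alpha$ and Weyl group $W$, and put $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. We identify $K$-invariant functions on $\fp$ with $W$-invariant functions on $\fa$. The volume element of $M$ is $J(X)\,dX$, where
$$J(H)=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{\sinh\alpha(H)}{\alpha(H)}\Bigr)^{m_\alpha},\qquad H\in\fa .$$
The spherical functions $\vp_\ld$, $\ld\in\fa^*_\CC$, are indexed so that $\vp_{-i\rho}=1$. For real $\ld$ they belong to $\cP(M)$, are real analytic in $\ld$, and satisfy
\begin{equation}\label{decay}
|\vp_\ld(H)|\le C(1+|H|)^{C}e^{-\rho(H)}
\end{equation}
on the positive chamber. In particular $\vp_\ld$ and $1/J$ are integrable on $\fp$. The spherical transform is
$$\wh h(\ld)=\int_\fp h(X)\vp_{-\ld}(X)J(X)\,dX,\qquad \ld\in\fa^*,$$
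and the Plancherel measure $\sigma$ on $\fa^*$ is absolutely continuous. We refer to \cite[Ch.~IV]{He} for these facts.

Let $\cD(M)$ and $\cD(\fp)$ be the compactly supported members of $\cP(M)$ and $\cP(\fp)$. The cones $\cP(M)$ and $\cP(\fp)$ are closed under products and under pointwise limits that are continuous. We use the following standard result (see \cite{God}, \cite[Sections 2 and 3]{DMOS}).

\begin{prop}\label{god}
\begin{enumerate}[\rm (i)]
\item Every $f\in\cP(M)$ is the integral of positive definite spherical functions against a finite positive measure.
\item If $h\in\cP(M)$ is square integrable on $M$, then $\wh h\ge0$ almost everywhere, $\wh h\in L^1(\sigma)$, and
\begin{equation}\label{inv}
h=\int_{\fa^*}\wh h(\ld)\,\vp_\ld\,d\sigma(\ld).
\end{equation}
\item A continuous invariant function $h$ of compact support belongs to $\cD(M)$ if and only if $\wh h\ge0$ on $\fa^*$.
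\end{enumerate}
\end{prop}

No integrability of $\wh h$ has to be assumed in (iii). Indeed, if $\wh h\ge 0$, then the continuous kernel $k_h$ defines a nonnegative operator on $L^2(M)$ by the Plancherel theorem.

Our first lemma supplies Euclidean test functions and approximates them on $M$.

\begin{lem}\label{test}
For $u\in C_c(\fp)$, put $g_u(X)=\int_K\int_\fp u(Y+kX)\overline{u(Y)}\,dY\,dk$.
\begin{enumerate}[\rm (i)]
\item We have $g_u\in\cD(\fp)$. A continuous invariant function $f$ belongs to $\cP(\fp)$ if and only if $\int_\fp fg_u\,dX\ge0$ for all $u$.
\item There are $h_\va\in\cD(M)$ such that $h_\va(\va X)\to g_u(X)$ for every $X\in\fp$ as $\va\to0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $g_u$ is an average of autocorrelations, and the invariance of $f$ gives
\begin{equation}\label{form}
\int_\fp fg_u\,dX=\int_\fp\int_\fp f(X-Y)u(X)\overline{u(Y)}\,dX\,dY .
\end{equation}
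This proves (i). For (ii), define $u_\va$ on $M$ by $u_\va(\Exp Y)=u(Y/\va)$. The kernel
$$(x,y)\longmapsto \va^{-d}\int_G\overline{u_\va(zx)}\,u_\va(zy)\,dz$$
is continuous, $G$-invariant and positive definite, and it vanishes when $\dist(x,y)$ is large. So it equals $k_{h_\va}$ for some $h_\va\in\cD(M)$. Writing $z=\exp(\va Y)k$ and $dz=\va^dJ(\va Y)\,dY\,dk$, we obtain
$$h_\va(\va X)=\int_K\int_\fp u\Bigl(\va^{-1}\Exp^{-1}\bigl(\exp(\va Y)\Exp(\va kX)\bigr)\Bigr)\overline{u(Y)}\,J(\va Y)\,dY\,dk .$$
The argument of the first factor tends to $Y+kX$, and dominated convergence finishes the proof.
\end{proof}

The second lemma concerns the Jacobi functions
\begin{equation}\label{jacobi}
\vp^{a,b}_\ld(t)={}_2F_1\Bigl(\frac{a+b+1+i\ld}2,\frac{a+b+1-i\ld}2;\,a+1;\,-\sinh^2t\Bigr)
\end{equation}
and the weights $\Delta_{a,b}(t)=(\sinh t)^{2a+1}(\cosh t)^{2b+1}$; see \cite{Ko}. It evaluates a connection integral of classical type, and we include the computation.

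\begin{lem}\label{barnes}
Let $-\frac12\le b'<b\le a$ and $\ld,\mu\in\RR$. Put $p=\frac12(a+b+1+i\ld)$ and $q=\frac12(a-b'+1+i\mu)$. Then
$$\int_0^\infty\vp^{a,b}_\ld\,\vp^{a,b'}_\mu\,\Delta_{a,b'}\,dt
=\frac{\Gamma(a+1)^2\,\bigl|\Gamma\bigl(\frac{b-b'+i(\ld+\mu)}2\bigr)\Gamma\bigl(\frac{b-b'+i(\ld-\mu)}2\bigr)\bigr|^2}{2\,\Gamma(b-b')\,|\Gamma(p)\Gamma(q)|^2}>0 .$$
\end{lem}

\begin{proof}
Let $c=a+1$ and $F_p(x)={}_2F_1(p,\bar p;c;-x)$. With $x=\sinh^2t$ we have $\Delta_{a,b'}\,dt=\frac12x^a(1+x)^{b'}dx$, and Euler's transformation gives $(1+x)^{b'}\vp_\mu^{a,b'}(t)=F_q(x)$. So the integral equals $\frac12\int_0^\infty x^{c-1}F_pF_q\,dx$. By \cite[Section 2.4]{AAR},
$$\int_0^\infty x^{s-1}F_p(x)\,dx=\frac{\Gamma(c)\,\Gamma(s)\Gamma(p-s)\Gamma(\bar p-s)}{|\Gamma(p)|^2\,\Gamma(c-s)},\qquad 0<\operatorname{Re}s<\operatorname{Re}p,$$
and likewise for $F_q$. Since $0<c-\operatorname{Re}q<\operatorname{Re}p<c$, we may choose $\gamma$ with $c-\operatorname{Re}q<\gamma<\operatorname{Re}p$ and apply Parseval's formula for the Mellin transform on the line $\operatorname{Re}s=\gamma$. The factors $\Gamma(s)$ and $\Gamma(c-s)$ cancel, and
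$$\int_0^\infty x^{c-1}F_pF_q\,dx=\frac{\Gamma(c)^2}{|\Gamma(p)\Gamma(q)|^2}\cdot\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\Gamma(p-s)\Gamma(\bar p-s)\Gamma(q-c+s)\Gamma(\bar q-c+s)\,ds .$$
By Barnes' first lemma \cite[Theorem 2.4.2]{AAR}, the last factor is $|\Gamma(p+q-c)\Gamma(p+\bar q-c)|^2/\Gamma(b-b')$.
\end{proof}

We shall compare symmetric spaces with one another by means of the following relation.

\begin{defn}
Let $M$ and $M'$ have the same $\fa$ and the same $W$, and let $J$ and $J'$ be their Jacobians. We write $M'\preceq M$ if $(J'/J)\,h\in\cD(M)$ for every $h\in\cD(M')$.
\end{defn}

This relation is reflexive and transitive. By \eqref{inv}, applied on $M'$ with its spherical functions $\vp'_\ld$,
\begin{equation}\label{suff}
M'\preceq M\quad\text{whenever}\quad (J'/J)\,\vp'_\ld\in\cP(M)\ \text{ for all real }\ld .
\end{equation}
Let $\frac12M$ be the space with roots $\frac12\Sigma$ and the same multiplicities; it is $M$ with all distances doubled. Its Jacobian is $J(X/2)$, and $\cD(\frac12M)$ consists of the functions $h(X/2)$ with $h\in\cD(M)$. Clearly $M'\preceq M$ implies $\frac12M'\preceq\frac12M$.

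\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

The proof has three steps. We first reduce both theorems to a statement about spherical functions, then show that the relation $\frac12M\preceq M$ implies this statement, and finally examine the three kinds of factors.

\subsection{Step 1: Reduction}
We claim that it suffices to prove the following lemma.

\begin{lem}\label{key}
Let $M$ be irreducible and admissible.
\begin{enumerate}[\rm (i)]
\item For every real $\ld$, we have $\vp_\ld\in\cP(\fp)$.
\item If $M$ has rank one or is complex, every positive definite spherical function lies in $\cP(\fp)$.
\end{enumerate}
\end{lem}

Assume the lemma. A spherical function on a product is a product of spherical functions on the factors, and these are positive definite if the product is. Hence (i) holds for every admissible $M$, and (ii) holds when all factors are of kind (a) or (b). Taking mixtures and using Proposition \ref{god}(i), we obtain the inclusions in Theorem \ref{thmB}. Since $\vp_\ld$ is continuous and integrable on $\fp$, the inequality \eqref{main} is equivalent to $\vp_\ld\in\cP(\fp)$.

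We turn to Theorem \ref{thmA}. If $g\in\cD(\fp)$ and $\ld$ is real, then $g\vp_{-\ld}\in\cD(\fp)$, so its integral is nonnegative. That is,
$$\wh{g/J}(\ld)=\int_\fp g\,\vp_{-\ld}\,dX\ge0,$$
and $g/J\in\cD(M)$ by Proposition \ref{god}(iii). For a general $g\in\cP(\fp)$, choose $\chi\in\cD(\fp)$ with $\chi(0)=1$, apply this to $g(X)\chi(\va X)$, and let $\va\to0^+$.

To prove strictness, let $g\ne0$ and $F=g/J$. As $g$ is bounded, $\int_\fp|F|^2J\,dX<\infty$, so \eqref{inv} holds for $F$. Suppose that $\sum\overline{c_i}c_jk_F(x_i,x_j)=0$ for distinct points $x_i$. The function
$$Q(\ld)=\sum_{i,j}\overline{c_i}\,c_j\,k_{\vp_\ld}(x_i,x_j)$$
is nonnegative and real analytic on $\fa^*$, and $\int Q\wh F\,d\sigma=0$. Since $\wh F>0$ on a set of positive Lebesgue measure, $Q$ vanishes identically. By \eqref{inv}, we then have $\sum\overline{c_i}c_jk_h(x_i,x_j)=0$ for all $h\in\cD(M)$. Choosing $h\neq0$ with small support gives $h(0)\sum|c_i|^2=0$, so all $c_i$ vanish. This completes the reduction.

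\subsection{Step 2: From halving to the tangent space}

\begin{lem}\label{limit}
If $\frac12M\preceq M$, then $\vp_\ld\in\cP(\fp)$ for all real $\ld$.
\end{lem}

\begin{proof}
The hypothesis says that the operator
$$Th(X)=h(X/2)\,\frac{J(X/2)}{J(X)}$$
maps $\cD(M)$ into itself. Fix $u\in C_c(\fp)$, and take $h_\va$ from Lemma \ref{test}(ii) with $\va=2^{-n}$. The Jacobians telescope, so
$$T^nh_\va(X)=h_\va(\va X)\,\frac{J(\va X)}{J(X)}\longrightarrow\frac{g_u(X)}{J(X)}\qquad\text{as }n\to\infty .$$
The limit is continuous and compactly supported, and hence it lies in $\cD(M)$. By Proposition \ref{god}(iii),
$$\int_\fp\vp_\ld\,g_u\,dX=\wh{g_u/J}(-\ld)\ge0 .$$
Since $u$ is arbitrary, Lemma \ref{test}(i) applies.
\end{proof}

\subsection{Step 3: Proof of Lemma \ref{key}}

\subsubsection{Case (i): split groups.}
Let $M$ be split of rank at least two, so that $\Sigma$ is reduced and all $m_\alpha=1$. By Lemma \ref{limit}, it is enough to show that $\frac12M\preceq M$.

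Let $\Sigma_0$ be the set of long roots if $\Sigma$ has type $B$, $C$ or $F_4$, and let $\Sigma_0=\Sigma$ otherwise. Put $\Sigma_0^+=\Sigma_0\cap\Sigma^+$ and
$$\Sigma^\flat=\tfrac12\Sigma_0\cup(\Sigma\setminus\Sigma_0).$$
In types $B$, $C$ and $F_4$, this is a multiple of the dual root system. Its long roots are the short roots of $\Sigma$, so that $\Sigma^{\flat\flat}=\frac12\Sigma$. In the other types $\Sigma^\flat=\frac12\Sigma$. Let $M^\flat$ be the split symmetric space with roots $\Sigma^\flat$, and let $J^\flat$, $\rho^\flat$ and $\vp^\flat_\ld$ refer to it. By transitivity, it suffices to prove $M^\flat\preceq M$ for all split $M$. The duplication formula for $\sinh$ gives
\begin{equation}\label{ratio}
\frac{J^\flat}{J}=E^2,\qquad\text{where}\quad E=\prod_{\alpha\in\Sigma_0^+}\Bigl(\cosh\frac\alpha2\Bigr)^{-1/2}.
\end{equation}

Write $M=\wt G/\wt K$, where $\wt G$ is the nonlinear double cover described in Appendix A, and let $(\tau,V)$ be the representation of $\wt K$ chosen there. Fix a real $\ld$. We use two \emph{unitary} representations of $\wt G$, each containing $\tau$ once: the principal series $\pi_1=I(\ld)$ and the theta representation $\pi_2=\Theta$. Let $\iota_1,\iota_2$ be isometric $\wt K$-embeddings of $V$ into them, and put $\Phi_j(z)=\iota_j^*\pi_j(z)\iota_j$. By \eqref{A1} and \eqref{A2},
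\begin{equation}\label{blocks}
\Phi_1(\exp H)=E(H)\,\vp^\flat_\ld(H)\,\mathrm{Id}_V,\qquad \Phi_2(\exp H)=E(H)\,\mathrm{Id}_V,\qquad H\in\fa .
\end{equation}
For an orthonormal basis $e_1,\dots,e_m$ of $V$, the vector
$$w=\frac1{\sqrt m}\sum_{l=1}^m\iota_1e_l\otimes\overline{\iota_2e_l}$$
is fixed by $\wt K$ in the unitary representation $\pi_1\otimes\overline{\pi_2}$. Therefore
$$z\longmapsto\bigl\langle(\pi_1\otimes\overline{\pi_2})(z)w,w\bigr\rangle=\frac1m\operatorname{tr}\bigl(\Phi_1(z)\Phi_2(z)^*\bigr)$$
is a continuous, positive definite, $\wt K$-bi-invariant function on $\wt G$, and so defines an element of $\cP(M)$. By \eqref{blocks} and \eqref{ratio}, its restriction to $\fa$ is
$$E^2\vp_\ld^\flat=\frac{J^\flat}{J}\,\vp_\ld^\flat .$$
Now \eqref{suff} gives $M^\flat\preceq M$, as required.

\subsubsection{Case (ii): rank one.}
Identify $\fa$ with $\RR$ so that the positive roots are $t$ and $2t$, with multiplicities $m_1,m_2\ge0$ and $m_1+m_2=d-1$. Put $a=\frac{d-2}2$ and $b=\frac{m_2-1}2$, so that $-\frac12\le b\le a$, and write $M=M_{a,b}$. Its spherical functions are given by \eqref{jacobi}, and
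$$\rho=a+b+1,\qquad t^{d-1}J(t)=\Delta_{a,b}(t).$$
The spaces $M_{a,-1/2}$ and $M_{a,a}$ are the real hyperbolic $d$-spaces of curvature $-1$ and $-4$. Thus $\frac12M_{a,a}=M_{a,-1/2}$.

Let $M'=M_{a,b'}$ and $M''=M_{a,b''}$ be two spaces of rank one and dimension $d$, with $b'<b''$. We claim that $M'\preceq M''$. For $h\in\cD(M')$, the spherical transform on $M''$ of $(J'/J'')h$ at $\ld$ is a positive multiple of
$$\int_0^\infty h\,\vp_\ld^{a,b''}\Delta_{a,b'}\,dt=\int_\RR\wh h(\mu)\Bigl(\int_0^\infty\vp_\ld^{a,b''}\vp_\mu^{a,b'}\Delta_{a,b'}\,dt\Bigr)d\sigma(\mu).$$
Here $\wh h$ and $\sigma$ refer to $M'$, and we used \eqref{inv}. Fubini's theorem applies because, by \eqref{decay}, the inner integrand is $O((1+t)^Ce^{-(b''-b')t})$ uniformly in $\mu$. The right side is nonnegative by Lemma \ref{barnes}, and the claim follows from Proposition \ref{god}(iii). Using the claim twice, we get
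$$\tfrac12M_{a,b}\ \preceq\ \tfrac12M_{a,a}\ =\ M_{a,-1/2}\ \preceq\ M_{a,b}.$$
Lemma \ref{limit} now gives part (i) of Lemma \ref{key}.

For part (ii), a positive definite spherical function is real and bounded. So it remains to treat $\vp=\vp_{i\nu}$ with $0<\nu\le\rho$. This function is positive, by Harish-Chandra's integral formula. With $\Delta=\Delta_{a,b}$ and $\kappa=\rho^2-\nu^2\ge0$, it satisfies $(\Delta\vp')'=-\kappa\Delta\vp$. Write $\vp(t)=v(t^2)$. One integration gives
\begin{equation}\label{volterra}
-2v'(y)=\kappa\int_0^1v(x^2y)\,R_x(y)\,dx,\qquad
R_x(t^2)=\Bigl(\frac{\sinh xt}{\sinh t}\Bigr)^{m_1}\Bigl(\frac{\sinh 2xt}{\sinh 2t}\Bigr)^{m_2}.
\end{equation}
For $0\le x\le1$, the function $R_x$ is completely monotone, because
$$\frac{\sinh xt}{\sinh t}=x\prod_{k=1}^\infty\Bigl(x^2+\frac{1-x^2}{1+t^2/(k\pi)^2}\Bigr).$$
Suppose that $(-1)^jv^{(j)}\ge0$ on $(0,\infty)$ for $0\le j\le n$; this is true for $n=0$. By \eqref{volterra} and Leibniz' rule, the same inequalities hold for $-v'$. Hence they hold for $v$ up to order $n+1$. By induction $v$ is completely monotone. Thus $v(|X|^2)$ is a positive mixture of Gaussians and constants, and $\vp\in\cP(\fp)$.

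\subsubsection{Case (iii): complex groups.}
Here we have the classical formula \cite[Ch.~IV, Theorem 4.7]{He}
\begin{equation}\label{complex}
\vp_\ld(X)=J(X)^{-1/2}\int_Ke^{i\langle \ld,kX\rangle}\,dk,
\end{equation}
where $\fa^*$ is identified with $\fa\subset\fp$. Let $g\in\cD(\fp)$ and $h=J^{-1/2}g$. By \eqref{complex}, $\wh h(\ld)$ is the Euclidean Fourier transform of $g$ at $\ld$, so $h\in\cD(M)$. If $f\in\cP(M)$, then $fh\in\cD(M)$. Since $\vp_0=J^{-1/2}$, we obtain
$$\int_\fp fg\,dX=\wh{fh}(0)\ge0 .$$
By Lemma \ref{test}(i), $f\in\cP(\fp)$.

The three cases together prove Lemma \ref{key}, and with it Theorems \ref{thmA} and \ref{thmB}.

\section{Proof of Corollaries \ref{corP}, \ref{corM} and \ref{corN}}

\begin{proof}[Proof of Corollary \ref{corP}]
If $\delta\ge\frac{d+1}2$, apply Theorem \ref{thmA} to \eqref{trunc}. Conversely, suppose that $F_\theta(X)=(1-|X|/\theta)_+^\delta/J(X)$ lies in $\cP(M)$ for all $\theta>0$. As $\theta\to0^+$, we have $\theta^{-1}\dist(\Exp\theta X,\Exp\theta Y)\to|X-Y|$. Since $J(0)=1$,
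$$k_{F_\theta}(\Exp\theta X,\Exp\theta Y)\longrightarrow(1-|X-Y|)_+^\delta .$$
The limit is then positive definite on $\RR^d$, which forces $\delta\ge\frac{d+1}2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corM}]
The positive definite matrices form the product $\RR\times M$ with $M=SL_n(\RR)/SO(n)$, and the symmetric matrices form $\RR\times\fp$. The action is $A\mapsto zAz^T$, so the traceless part of $L$ is $2X$ with $X\in\fp$. The roots take the values $(l_i-l_j)/2$ at $X$, and the product in the statement is therefore $1/J(X)$.

A continuous invariant function of compact support is positive definite on $\RR\times M$, or on $\RR\times\fp$, if and only if its Fourier transform in the first variable lies in $\cD(M)$, respectively $\cD(\fp)$, at every frequency. For compactly supported $g$, the two assertions thus follow from Theorems \ref{thmA} and \ref{thmB}. The first one extends to general $g$ by the cutoff used in Step 1.
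\end{proof}

\begin{proof}[Proof of Corollary \ref{corN}]
Write $N=\Gamma\backslash\HH^d$, and let $\mathcal F=\Gamma\backslash\operatorname{Isom}(\HH^d)$ be its frame bundle. The identity component $G$ of the isometry group acts on $\mathcal F$ on the right and preserves the measure. Lift $u\in C_c(N)$ to $\mathcal F$ and put
$$f(X)=\int_{\mathcal F}u(z\exp X)\,\overline{u(z)}\,dz .$$
This is a matrix coefficient of $L^2(\mathcal F)$ at a $K$-fixed vector, so $f\in\cP(\HH^d)$. By the last assertion of Theorem \ref{thmB}, $f\in\cP(\fp)$, and hence $\int_\fp f(X)g(|X|)\,dX\ge0$. At every $x\in N$, the exponential map is a diffeomorphism from $\{|X|<r\}$ onto the ball of radius $r$. It preserves the distance from $x$ and has Jacobian $J$. So the last integral is a positive multiple of
$$\int_N\int_N\frac gJ\bigl(\dist(x,y)\bigr)\,\overline{u(x)}\,u(y)\,dx\,dy .$$
The kernel is continuous and $u$ is arbitrary, which proves the corollary.
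\end{proof}

\section{The case of dimension $d=2$}

In this section we prove Theorem \ref{thmC}. Here $J(t)=\sinh t/t=\prod_{k\ge1}(1+t^2/(k\pi)^2)$.

If $s\ge1$, then $J^{1-s}$ is completely monotone in $t^2$, so it belongs to $\cP(\fp)$. We may therefore apply Theorem \ref{thmA} to $J^{1-s}g$.

Now let $s<1$. Suppose, for a contradiction, that for some $r>0$ we have $J^{-s}g\in\cP(M)$ whenever $g\in\cP(\fp)$ is supported in $|X|\le r$. Consider
$$F(t)=J(t)^{1-s}\vp_0(t)=\Bigl(\frac{\sinh t}t\Bigr)^{1-s}{}_2F_1\Bigl(\frac12,\frac12;1;-\sinh^2\frac t2\Bigr).$$
This function is even and holomorphic in the disc $|t|<\pi$, and $F(0)=1$. If $u$ is supported in $|X|\le r/2$, then \eqref{form} and Proposition \ref{god}(iii) give
$$\int_\fp\int_\fp F(|X-Y|)\,u(X)\overline{u(Y)}\,dX\,dY=\wh{J^{-s}g_u}(0)\ge0 .$$
Take for $u$ the $k$-th derivative, in a fixed direction, of a smooth approximate identity. In the limit we get $(-1)^kF^{(2k)}(0)\ge0$ for every $k$. Consequently
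$$F(iy)=\sum_{k=0}^\infty(-1)^kF^{(2k)}(0)\frac{y^{2k}}{(2k)!}\ge1,\qquad 0<y<\pi .$$
On the other hand,
$$F(iy)=\Bigl(\frac{\sin y}y\Bigr)^{1-s}{}_2F_1\Bigl(\frac12,\frac12;1;\sin^2\frac y2\Bigr)=O\Bigl((\pi-y)^{1-s}\log\frac1{\pi-y}\Bigr),$$
which tends to $0$ as $y\to\pi^-$. This contradiction proves Theorem \ref{thmC}.

\appendix
\section{Results on double covers of split groups}

This appendix states the facts used in Case (i) of Section 3, with the notation introduced there. Let $\wt G$ be the connected nonlinear double cover of the real points of the simply connected Chevalley group with root system $\Sigma$. Let $\wt K$ be its maximal compact subgroup, and let $\wt Z$ be the centralizer of $\fa$ in $\wt K$.

\begin{enumerate}[\rm (i)]
\item \cite{ABPTV}, \cite[Section 2]{OS}. The pseudospherical $\wt K$-types $(\tau,V)$ are the following, and each is irreducible under $\wt Z$.
\begin{itemize}
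\item Types $A_{n-1}$, $B_n$, $D_n$: a spin or half-spin representation of a factor $\mathrm{Spin}(n)$ of $\wt K$.
\item Type $C_n$, including $B_2$: the characters $\det^{\pm1/2}$.
\item Types $E_6$, $E_7$, $E_8$: the standard representations of $Sp(4)$, $SU(8)$, $SO(16)$, and their duals.
\item Types $F_4$, $G_2$: the two-dimensional representation of a factor $SU(2)$ of $\wt K$. For $G_2$ this is the factor with the shorter root.
\end{itemize}
For $\ld\in\fa^*_\CC$, let $I(\ld)$ be the normalized principal series induced from $\tau|_{\wt Z}\otimes e^{i\ld}$. It is unitary for real $\ld$, and it contains $\tau$ exactly once by Frobenius reciprocity.

\item \cite[Theorem 1.6 and Sections 2.5--2.9]{OS}. Let $P_\tau$ be the projection onto the $\tau$-isotypic subspace, which we identify with $V$. For all $\ld\in\fa^*_\CC$ and $H\in\fa$,
\begin{equation}\label{A1}
P_\tau\, I(\ld)(\exp H)\,P_\tau=\prod_{\alpha\in\Sigma_0^+}\Bigl(\cosh\frac{\alpha(H)}2\Bigr)^{-1/2}\vp^\flat_\ld(H)\,\mathrm{Id}_V .
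\end{equation}
In \cite{OS} the last function is written as the Heckman--Opdam function $F(2\Sigma^\flat,\frac12,i\ld)$. It equals $\vp_\ld^\flat$ by \cite[Section 2.1]{OS}.

\item The representation $I(-i\rho^\flat)$ has a unique irreducible quotient $\Theta$, and this quotient contains $\tau$ \cite{ABPTV}. For a suitable choice of $\tau$ in (i), which we fix, $\Theta$ is unitarizable. In type $C$ it is the even Weil representation. For type $A$ see Huang \cite{Hu}, and for the classical types see \cite{ABPTV}. For all types, Loke and Savin \cite{LS} realize $\Theta$ as the real component of a square integrable residue of an Eisenstein series.
\end{enumerate}

Since $\tau$ occurs once in $I(-i\rho^\flat)$ and survives in $\Theta$, the two representations have the same $\tau$-block. As $\vp^\flat_{-i\rho^\flat}=1$, formula \eqref{A1} gives
\begin{equation}\label{A2}
P_\tau\,\Theta(\exp H)\,P_\tau=\prod_{\alpha\in\Sigma_0^+}\Bigl(\cosh\frac{\alpha(H)}2\Bigr)^{-1/2}\,\mathrm{Id}_V .
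\end{equation}

\end{document}
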